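\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bH}{\bar H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\push}{push}

\title{A Goussarov theorem for finite-type $1$-cocycles of knots}
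\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We prove that a $1$-cohomology class of the space of long knots, with coefficients in any abelian group, has Vassiliev order at most $n$ if and only if it is given by a Gauss diagram formula of degree at most $n$ supported on third Reidemeister moves. Mortier's conjectures follow: arrow germ formulas are of finite type, and $\alpha_3^1$ is the Teiblum--Turchin class over $\ZZ$. We also show that Zhang's cocycles complete $\alpha_3^1$ to a basis of the classes of order at most $4$.
\end{abstract}

\tableofcontents

\section*{Introduction}

V.A.~Vassiliev \cite{V1} filtered a part of the cohomology of the space of long knots by an integer, the \emph{order}, which is read in a resolution of the discriminant. For knot invariants this filtration has a combinatorial description. An invariant given by a Polyak--Viro formula \cite{PV} with $n$ arrows has order at most $n$, and by Goussarov's theorem \cite{GPV} every invariant of order at most $n$ has such a formula, with signed arrows.

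A.~Mortier \cite{M1} introduced similar formulas for $1$-cocycles, called \emph{arrow germ formulas}, and later extended them to all cohomological degrees \cite{M2}. He conjectured that a formula of degree $n$ defines a class of order at most $n$. He proved this modulo $2$ for one cocycle $\alpha_3^1$, thereby identifying it modulo $2$ with the Teiblum--Turchin class $v_3^1$, and conjectured the same identification over $\ZZ$. Recently B.~Zhang \cite{Z} found three cocycles of degree $4$. He conjectured that with $\alpha_3^1$ they account for all classes of order at most $4$, and that the order of a class is the least degree of a formula representing it. On the side of the discriminant, S.~Moriya \cite{Mo} proved that Vassiliev's spectral sequence collapses over $\QQ$, and Mortier \cite{M3} used this to exhibit classes of orders $4$ and $5$. As is pointed out in \cite{M3}, the link between the explicit formulas and Vassiliev's filtration has remained unproved.

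We establish this link in both directions. A \emph{triangle formula} of degree at most $n$ evaluates each third Reidemeister move by counting, with weights, the subdiagrams made of its three arrows and at most $n-2$ others. A cocycle has \emph{height degree} at most $n$ if, the plane projection of a move being fixed, its value is a polynomial of degree at most $n$ in the over/under data. Precise definitions are in Section~\ref{sec:one}.

\begin{main}
Let $A$ be an abelian group, $n\geq 2$, and $u$ a $1$-cohomology class of the space of long knots with coefficients in $A$. The following are equivalent.
\begin{enumerate}
\item The class $u$ is of finite type, of order at most $n$.
\item It is represented by a cocycle of height degree at most $n$.
\item It is represented by a triangle formula of degree at most $n$.
\end{enumerate}
\end{main}

Arrow germ formulas of degree $n$ have height degree at most $n$, so $2\Rightarrow1$ proves Conjecture~1 of \cite{M1}. The implication $1\Rightarrow 3$ is the analogue of Goussarov's theorem. Together they prove Conjecture~1.4 of \cite{Z}, where we allow the arrows of a formula to carry signs, as in \cite{GPV}.

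In Section~\ref{sec:fibre} we project the space of knots to the space of plane curves. In each fibre the discriminant is a hyperplane arrangement, and Vassiliev's filtration becomes the degree filtration of Varchenko and Gelfand \cite{VG}. This gives $3\Rightarrow 2\Leftrightarrow 1$, and it bounds the order of Gauss diagram cocycles in every cohomological degree. Section~\ref{sec:method} proves $2\Rightarrow3$. Two of its ideas come from \cite{GPV}: expanding around descending diagrams, and sliding double points along the knot. In the last section we show that $\alpha_3^1=\pm v_3^1$ over $\ZZ$, and we determine the classes of order at most $4$.

\section{Finite-type classes from a fibrewise viewpoint}\label{sec:fibre}

\subsection{Notations and basic notions}

Throughout, $\bH_*$ is Borel--Moore homology with coefficients in $A$. Let $\K$ be the space of smooth maps $f=(g,h)\colon\RR\to\RR^2\times\RR$ asymptotic to $t\mapsto(t,0,0)$, and $\Sigma$ the set of those that are not embeddings. We call $g$ the \emph{shadow} and $h$ the \emph{height}.

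A \emph{chord} is a pair $c=(s,t)$ with $s\leq t$. Put
\[
\ell_c(h)=\frac{h(t)-h(s)}{t-s}\quad(s<t),\qquad \ell_{(s,s)}(h)=h'(s),
\]
and define $\ell_c(g)$ and $\ell_c(f)$ coordinatewise. Thus $f\in\Sigma$ exactly when some $\ell_c(f)$ vanishes. The \emph{rank} $\rk J$ of a finite set of chords is the rank of the linear forms $\ell_c$, $c\in J$. It is Vassiliev's complexity.

Let $W_N$ be the space of functions $q(t)/(1+t^2)^N$, where $q$ is a polynomial of degree less than $2N$. We approximate $\K$ by an increasing sequence of affine spaces
\[
\Gamma_j=P_j\times V_j,\qquad P_j=(t,0)+W_{N_j}\oplus W_{N_j},\qquad V_j=W_{M_j},
\]
where $N_j\to\infty$ and $M_j$ is large compared with $N_j$. The index $j$ is always large and is often omitted. Write $\omega=\dim\Gamma$, $v=\dim V$ and $U=\Gamma\setminus\Sigma$.

Let $Y_n$ be the set of pairs $(f,\mu)$, where $f\in\Gamma$ and $\mu=\sum_{c\in J}\mu_c\,c$ is a possibly empty formal combination of chords such that
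\[
\mu_c>0,\qquad \textstyle\sum\mu_c<1,\qquad \rk J\leq n,\qquad \ell_c(f)=0\ \text{ for } c\in J.
\]
With $\sum\mu_c=1$ instead, one gets the $n$-th stage $\sigma_n$ of Vassiliev's resolved discriminant \cite[\S2.2]{V2}. Both are locally compact semialgebraic sets, through a generic polynomial embedding of the half-plane of chords. The space $Y_n$ is the open mapping cylinder of $\sigma_n\to\Gamma$, and it contains $U$ as an open subset. For $k\geq1$ the map
\begin{equation}\label{eq:link}
\bH_{\omega-k-1}(\sigma_n)\cong\bH_{\omega-k}(Y_n)\longrightarrow\bH_{\omega-k}(U)=H^k(U;A)
\end{equation}
sends a cycle to the linking number with its image in $\Sigma$.

By Vassiliev's stabilization theorem \cite{V1}, the group on the left does not depend on the approximation once it is large enough. The identification between $\Gamma_{j+1}$ and $\Gamma_j$ is the Gysin map, that is, the cap product with the Thom class of $\Gamma_j$ in $\Gamma_{j+1}$. It commutes with restrictions to open subsets and with direct images from closed subsets. A class $u\in H^k(\K\setminus\Sigma;A)$ has \emph{order at most $n$} if its restrictions to the $U_j$ come, under \eqref{eq:link}, from classes $\tilde u_j$ that are compatible with the Gysin maps.

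\subsection{The resolution over a plane curve}

The \emph{chords of $g$} are those with $\ell_c(g)=0$. If $g\in P$ has infinitely many, then two of its branches have a contact of infinite order. Hence the closure $P^\infty$ of the set of such shadows has a codimension that tends to infinity with $j$. Outside $P^\infty$ the number of chords is bounded. We take $V$ so large that their forms $\ell_c$ satisfy the same linear relations on $V$ as on all smooth functions.

\begin{definition}
Let $g$ have finitely many chords. A \emph{state} of $g$ is a chamber of the arrangement of hyperplanes $\{\ell_c=0\}\subset V$, where $c$ runs over the chords of $g$. On the set $\St(g)$ of states, let $x_c$ be the function equal to $1$ if $\ell_c>0$ and to $0$ otherwise. Let $\Fun(g)$ be the group of functions $\St(g)\to A$, and $\Pol_n(g)$ the subgroup of polynomials of degree at most $n$ in the $x_c$.
\end{definition}

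Let $Y_n(g)$ and $U(g)$ be the fibres over $g$, so that $\bH_v(U(g))=\Fun(g)$. The next lemma only concerns arrangements and is essentially known; compare \cite{VG} and \cite[\S2.1]{V2}. We will use its proof as well as its statement.

\begin{lemma}\label{lem:fibre}
The homology of $Y_n(g)$ is concentrated in degree $v$, and restriction to $U(g)$ maps it isomorphically onto $\Pol_n(g)$. If $\rk J\leq n$, then every function of the $x_c$, $c\in J$, lies in $\Pol_n(g)$.
\end{lemma}

\begin{proof}
For a set $J$ of chords of $g$, define $Y^J$ like $Y_n(g)$, but asking that $\mu$ be supported in $J$ instead of bounding the rank. If $h$ lies on a hyperplane of $J$, the fibre of $Y^J\to V$ over $h$ is a simplex with a closed facet removed, which has no Borel--Moore homology. So restriction identifies $\bH_*(Y^J)$ with the group of functions of the $x_c$, $c\in J$, placed in degree $v$. In particular $\bH_*(Y_i(g))=\Fun(g)$ for large $i$.

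We have $Y_0(g)=V$. For $i\geq1$, the difference $Y_i(g)\setminus Y_{i-1}(g)$ is the disjoint union, over the flats $F$ of rank $i$, of the spaces
\[
\RR^{v-i}\times(0,1)\times(\Delta_F\setminus N_F).
\]
Here $\Delta_F$ is the simplex on $F$, and $N_F$ is the subcomplex of subsets of rank less than $i$. By Folkman's theorem \cite{Fo}, the reduced integral homology of $N_F$ is free and concentrated in degree $i-2$. So these spaces have homology only in degree $v$. By induction the same holds for $Y_i(g)$, and the sequences
\[
0\to\bH_v(Y_{i-1}(g))\to\bH_v(Y_i(g))\to\bH_v(Y_i(g)\setminus Y_{i-1}(g))\to0
\]
are exact. Hence $\bH_v(Y_n(g))$ injects into $\Fun(g)$. If $\rk J\leq n$, then $Y^J$ is closed in $Y_n(g)$, so the image contains all functions of the $x_c$, $c\in J$.

Finally, $Y_i(g)\setminus Y_{i-1}(g)$ has one open cell, of dimension $v-i+\sharp J$, for each support $J$ of rank $i$. Its homology in degree $v$ is therefore generated by the cells with $\sharp J=i$. By the exact sequence for the arrangement $J$, the class $x_J=\prod_{c\in J}x_c$ of $Y^J$ restricts to a generator on the cell of $J$. By induction, the image of $\bH_v(Y_n(g))$ is spanned by monomials of degree at most $n$.
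\end{proof}

Let $Z\subset P$ be closed and semialgebraic, of codimension at least $k\geq1$. A \emph{$k$-cocycle over $Z$} is an element of $\bH_{\omega-k}(U|_Z)$. It defines a class in $H^k(U;A)$. Being a cycle of top dimension, it is determined by its \emph{weights}: an element of $\Fun(g)$ at each generic co-oriented point $g$ of the part of $Z$ of codimension $k$. It has \emph{height degree at most $n$} if these weights lie in $\Pol_n(g)$.

\begin{proposition}\label{prop:lift}
The restriction $\bH_{\omega-k}(Y_n|_Z)\to\bH_{\omega-k}(U|_Z)$ is injective. Its image consists of the cocycles of height degree at most $n$.
\end{proposition}

\begin{proof}
The fibres of $Y_n\to P$ have dimension at most $v$ plus a constant depending on $n$. So removing $P^\infty$ changes neither group. By Hardt's triviality theorem \cite{H} and triangulation, $Z\setminus P^\infty$ splits into finitely many open cells, with closed skeleta, over each of which the pair $(Y_n,U)$ is a product. By Lemma~\ref{lem:fibre}, over a cell of dimension $i$ both spaces have homology only in degree $i+v$. The spectral sequences of the skeleta thus reduce to chain complexes, and restriction is the inclusion
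\[
\bigoplus_e\Pol_n(g_e)\subset\bigoplus_e\Fun(g_e),
\]
where $g_e$ is a point of the cell $e$. In the top degree, homology is the group of cycles. The claim follows.
\end{proof}

\begin{theorem}\label{thm:all}
Suppose that $u\in H^k(\K\setminus\Sigma;A)$ is represented on each $\Gamma_j$ by a $k$-cocycle $z_j$ over $Z_j$, of height degree at most $n$. Suppose that $Z_j=Z_{j+1}\cap P_j$ and that $z_j$ is the Gysin image of $z_{j+1}$. Then $u$ has order at most $n$.
\end{theorem}

\begin{proof}
Each $z_j$ has a unique lift to $Y_n|_{Z_j}$. The Gysin image of the lift of $z_{j+1}$ lifts $z_j$, so the lifts are compatible. Take their direct images in $Y_n$.
\end{proof}

A \emph{simple stratum} \cite{M2} is the variety of knots whose diagram contains multiple crossings with $k_1,\dots,k_s\geq2$ branches, with prescribed order along $\RR$, order of heights and writhes. A knot is counted once for each occurrence. The codimension is $\sum(k_i-2)$ and the \emph{Gauss degree} is $\sum(k_i-1)$.

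\begin{corollary}\label{cor:simple}
If a linear combination of co-oriented simple strata of codimension $k\geq1$ and Gauss degree at most $n$ is a cycle modulo $\Sigma$, then its class has order at most $n$.
\end{corollary}

\begin{proof}
An occurrence involves a set $J$ of chords of rank at most $n$, and its contribution to the weight is a function of the $x_c$, $c\in J$. So the height degree is at most $n$ by Lemma~\ref{lem:fibre}. Let $Z_j$ be the closure of the set of shadows of the strata. By Hermite interpolation, the defining conditions, and their limits when parameters collide, are pulled back by a submersion from a space of multijets that is independent of $j$. This gives the codimension and the compatibility required in Theorem~\ref{thm:all}.
\end{proof}

\subsection{The case of $1$-cocycles}\label{sec:one}

A shadow is \emph{generic} if it is an immersion whose multiple points are transverse double points. It is a \emph{wall} if it is generic except for one ordinary cusp, simple tangency or triple point. A \emph{germ} is a co-oriented wall with a state, up to isotopy. In other words it is a Reidemeister move, and as in \cite{M1} it is recorded by two Gauss diagrams with distinguished arrows and edges.

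We use two standard facts. The knots with a given diagram, or a given germ, form a connected set. A loop of knots whose shadows are all generic is contractible, by Smale's theorem \cite{S} on diffeomorphisms of the disc.

A \emph{cochain} is an $A$-valued function $\alpha$ on germs that changes sign with the co-orientation. Write $\alpha_g\in\Fun(g)$ for its restriction to a co-oriented wall $g$. It has \emph{height degree at most $n$} if every $\alpha_g$ lies in $\Pol_n(g)$. It is a \emph{cocycle} if its sum along every contractible generic loop is zero. For a function $\Phi$ on diagrams, $d\Phi$ is the value after the move minus the value before.

\begin{definition}
A \emph{triangle formula of degree at most $n$} is a cochain that vanishes on cusps and tangencies, and whose value on a triple point germ $\gamma$ is
\[
\sum_{\sharp T\leq n-2}W(\gamma_T).
\]
Here $T$ is a set of non-distinguished arrows, $\gamma_T$ is obtained by erasing the other non-distinguished arrows, and $W$ is a fixed $A$-valued function on germs of abstract signed Gauss diagrams, odd under reversal of the move.
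\end{definition}

On a fixed shadow, the direction and the sign of an arrow $c$ are functions of $x_c$. So an arrow germ formula of degree $n$ has height degree at most $n$. The three chords of a triple point have rank $2$, so the same holds for triangle formulas by Lemma~\ref{lem:fibre}. This proves $3\Rightarrow2$.

\begin{proof}[Proof of $1\Leftrightarrow2$ in the Main Theorem]
Let $Z_j\subset P_j$ be the set of non-generic shadows. Outside codimension $2$ it consists of walls, which $P_j$ meets transversally.

Let $\alpha$ be a cocycle of height degree at most $n$. The weights $\alpha_g$ define a chain in $U|_{Z_j}$. Its boundary along a cell of codimension $2$ is the value of $\alpha$ on a small meridian, which is zero. These cycles are compatible by transversality, and Theorem~\ref{thm:all} applies.

Conversely, let $u$ come from compatible classes $\tilde u_j$, and put $G_j=P_j\setminus Z_j$. The crossings of a long curve are naturally ordered, so $\Pol_n(g)$ and $\Fun(g)$ are constant local systems on each component of $G_j$. By Lemma~\ref{lem:fibre},
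\[
\bH_{\omega-i}(Y_n|_{G_j})=H^i(G_j;\Pol_n).
\]
For $i=1$ this group injects into $H^1(G_j;\Fun)=H^1(U|_{G_j};A)$, where $u$ vanishes by the second fact above. So $\tilde u_j$ comes from some $z_j\in\bH_{\omega-1}(Y_n|_{Z_j})$, unique up to the boundary of an element of $H^0(G_j;\Pol_n)$.

The set $G_j$ has finitely many components, and the way they merge in $G_l$ stabilizes as $l\to\infty$. Hence the tower $H^0(G_j;\Pol_n)$ satisfies the Mittag-Leffler condition. Its $\varprojlim^1$ vanishes, and so the $z_j$ can be chosen compatible.

In $\bigcup P_j$, choose one generic shadow in each isotopy class. For each isotopy class of walls, choose a path between the chosen shadows that crosses exactly one wall, transversally and in that class. Define $\alpha_g$ as the weight of $z_j$ at this wall, for large $j$. Then $\alpha$ has height degree at most $n$, and it computes $u$ on every loop made of lifts of the chosen paths. By the two facts above, any generic loop is homotopic to such a loop with the same germs. So $\alpha$ represents $u$.
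\end{proof}

\section{General method for turning a $1$-cocycle into a formula}\label{sec:method}

In a cocycle of height degree $n$, the coefficient of a monomial may depend on the shadow in an arbitrary way. We shall add coboundaries so that it depends only on the homotopy class of the curve in the complement of finitely many points, and does so polynomially. We begin by studying functions of this kind.

\subsection{Polynomial functions of plane curves}

Let $I$ denote the augmentation ideal of an integral group ring. For a function $\psi$ from a group to $A$, we write $\psi=O(m)$ if its linear extension vanishes on $I^{m+1}$. For $m<0$ this means $\psi=0$. A map between groups is \emph{filtered} if its linear extension preserves every power of $I$. Homomorphisms, translations, inversion and multiplication are filtered, and so are products and composites of filtered maps. Composition with a filtered map preserves $O(m)$. The product of an integer-valued $O(i)$ and an $O(m)$ is $O(i+m)$.

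A \emph{pattern} is a disc with holes $\Omega$, together with a list of $E$ \emph{edges}, each given by a starting point and an end point on $\partial\Omega$. We require the edges to connect all the boundary components. A \emph{configuration} is a generic system of arcs in $\Omega$ with these ends. A shadow with marked points, among which are all its non-generic points, gives a configuration: remove the outside of a large disc, and a small disc, called a \emph{box}, around each marked point.

Let $X$ be the set of homotopy classes of configurations, with fixed ends. Let $\pi=\pi_1(\Omega)$, freely generated by loops $t_p$ around the holes $p$. Joining the ends to a base point identifies $X$ with $\pi^E$. Other choices differ by left and right translations, so $O(m)$ makes sense on $X$. The mapping class group $B$ of $\Omega$ relative to its boundary acts on $X$. A function of configurations is \emph{invariant} if it factors through $X/B$.

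The \emph{jump} of $\psi\colon X\to A$, for a given edge and a given hole $p$, is the function
\[
\psi(\dots,wt_pw',\dots)-\psi(\dots,ww',\dots)
\]
on $\pi^{E+1}$. Up to sign and translations, it is the change in $\psi$ when a strand of that edge is pulled across $p$ in any fixed way. We regard it as a function on the pattern in which the edge is cut in two at $p$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] The property $O(m)$ is preserved when boxes are enlarged so as to contain fixed pieces of the curve, possibly including several former boxes.
\item[(b)] For $m\geq0$, a function is $O(m)$ if and only if all its jumps are $O(m-1)$.
\item[(c)] For $b\in B$, one has $(b-1)I^m\subset I^{m+1}$ in $\ZZ X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The former edges are products of new edges and fixed paths, so they depend on the new edges through a filtered map.

(b) Inserting $t_p-1$ raises the power of $I$ by one. Conversely, $I^{m+1}$ is the sum of the groups $I^m(t_p-1)$ over all holes and all factors of $\pi^E$.

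(c) Up to translations, $b$ acts by an automorphism of $\pi^E$ that is trivial on homology. Such automorphisms, like translations, act trivially on $I^m/I^{m+1}$.
\end{proof}

\begin{lemma}\label{lem:normal}
The action of $B$ on $X$ is free. There is a filtered map $\theta\colon X\to B$ such that $\theta(y)y$ depends only on the orbit of $y$.
\end{lemma}

\begin{proof}
Number the holes from $1$ to $r$. Let $\Omega_k$ be the disc with the first $k$ holes only, and $B_k$ the kernel of the map from $B$ to the mapping class group of $\Omega_k$. Thus $B_0=B$ and $B_r=1$. By the Birman exact sequence \cite[\S4.2]{FM}, the quotient $B_{k-1}/B_k$ is isomorphic to $\Pi_k=\pi_1(\Omega_{k-1})\times\ZZ$. The first factor pushes the hole $k$ along loops, and the second twists around it. This quotient lifts to a subgroup of $B_{k-1}$, by pushing inside a subdisc that contains only the first $k$ holes.

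Fix a sequence of edges and boundary arcs leading from the outer boundary to the hole $k$. It gives a path $\lambda_k(y)$ that is equivariant in $y\in X$. Fix $y_0\in X$. Let $\kappa_k(y)\in\Pi_k$ consist of the class of the loop $\lambda_k(y)\lambda_k(y_0)^{-1}$ in $\Omega_{k-1}$ and of its winding number around the hole $k$. The map $\kappa_k$ is filtered and $B_k$-invariant.

An element $b\in B_{k-1}$ acts trivially on $\pi_1(\Omega_{k-1})$ and on homology. Hence $\kappa_k(by)=\kappa_k(y)\kappa_k(by_0)$. The map $b\mapsto\kappa_k(by_0)$ recovers the pushing loop, and sends the twist to a generator of $\ZZ$. So it is an anti-isomorphism $B_{k-1}/B_k\to\Pi_k$. Inverting and lifting it, we get an anti-homomorphism $\push_k\colon\Pi_k\to B_{k-1}$.

For $k=1,\dots,r$ in turn, replace $y$ by $\push_k(\kappa_k(y)^{-1})y$. This makes $\kappa_k$ trivial and does not change $\kappa_i$ for $i<k$. Let $\theta(y)$ be the product of the elements used. It is filtered, because the action $B\times X\to X$ is filtered by Lemma~\ref{lem:rules}(c). Finally, if all the $\kappa_k$ are trivial on both $y$ and $by$, then $b\in B_k$ for all $k$ by induction, so $b=1$. Both claims follow.
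\end{proof}

The \emph{flat sign} of a crossing is the orientation of the frame made of the earlier and the later tangent vectors. For a set $T$ of crossings of a configuration $D$, let $D_T$ be their \emph{flat Gauss diagram}. It records the order of their passages along each edge, the pairing of these passages, and the flat signs. The following proof adapts the sliding argument of \cite{GPV}.

\begin{lemma}\label{lem:gauss}
If $\psi$ is invariant and $O(m)$, there is a function $W$ on abstract flat Gauss diagrams such that $\psi(D)=\sum_{\sharp T\leq m}W(D_T)$ for every configuration $D$.
\end{lemma}

\begin{proof}
We argue for all patterns at once, by induction on $m$ and then on the number of holes. If $m<0$ or if there is no hole, the claim is clear.

Choose an edge $e$ joining the outer boundary to a hole $p$, and let $k$ be the number of other edge ends on $p$. Slide $p$ along $e$ towards the outer boundary. The edge $e$ gets shorter, and the $k$ ends are prolonged by parallel copies of the part of $e$ already travelled. A crossing of $D$ is thus replaced by $1$, $k$ or $k^2$ copies, according to how many of its passages have been travelled. The flat Gauss diagram of a set of copies is determined by their labels, by the flat Gauss diagram of their originals, and by the position of the hole among the passages of these originals.

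The value of $\psi$ changes only when the hole goes through a passage of a crossing $c$ of $D$. It then crosses one strand, or $k$ strands if the other passage of $c$ has been travelled. Each strand contributes a jump of $\psi$. This jump is invariant and $O(m-1)$, and which jump it is depends only on $D_{\{c\}}$, on the passage and on the label of the strand. By induction it is a sum over sets of at most $m-1$ copies. Group the terms according to the set $T$ made of $c$ and the originals. Then $\sharp T\leq m$, and each group depends only on $D_T$.

At the end $e$ has no crossings, and a diffeomorphism makes it a fixed simple arc. Cutting along it gives a pattern with one hole less, on which $\psi$ is invariant and $O(m)$. By induction the final value of $\psi$ is a sum over sets of at most $m$ copies. Group these terms by their originals as well.
\end{proof}

Now fix the pattern of a generic shadow with $r$ marked crossings. A \emph{pass} is a co-oriented wall at which a third branch goes through one of the marked crossings. For an invariant function $\varphi$, let $d\varphi$ be its change at a pass. Let $a$ be an invariant function on passes, odd in the co-orientation. Two simultaneous passes, through the same marked crossing or through different ones, can be performed in either order. The sum of $a$ around the resulting square is the \emph{curvature} of $a$.

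\begin{lemma}\label{lem:gauge}
Let $m\geq1$. If all curvatures of $a$ are $O(m-2)$, there is an invariant function $\varphi$ such that $a-d\varphi=O(m-1)$.
\end{lemma}

\begin{proof}
We first find a solution that need not be $B$-invariant. A pass through $p$ has a local type, given by the direction of the third branch among the four half-branches. It cuts an edge in two. For each type we choose the coordinates $w,w'$ of the two pieces, and the co-orientation, so that the pass leads from $ww'$ to $wt_pw'$. Declare one type at each $p$ to be \emph{standard}.

Let $L$ be the graded ring obtained from $\ZZ\pi$ by freely adjoining non-commuting variables $s_p$ of degree $1$, with differential $\partial s_p=t_p-1$. This is the construction of Adams and Hilton \cite{AH} for filling in the holes. Put $K=L^{\otimes E}$. Then $K_0=\ZZ X$, the basis elements $\cdots\otimes ws_pw'\otimes\cdots$ of $K_1$ are the standard passes, and those of $K_2$ are pairs of simultaneous standard passes. So $a$ is a linear map on $K_1$, and $a\partial$ is its curvature. Each $K_i$ is a sum of copies of $\ZZ[\pi^{E+i}]$, in which we give $I^l$ the filtration $i+l$.

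By Fox's calculus \cite{Fox}, an element of $L$ is uniquely of the form
\[
\varepsilon+\sum(t_p-1)\xi_p+\sum s_p\eta_p,\qquad\varepsilon\in\ZZ,\quad\xi_p,\eta_p\in L.
\]
Let $H$ send it to $\sum s_p\xi_p$. Then $\partial H+H\partial=1-\varepsilon$. Moreover $H$ preserves the filtration, since Fox derivatives send $I^l$ to $I^{l-1}$. Taking tensor products gives a contraction of $K$ with the same properties, still denoted by $H$.

Put $\varphi_0=aH$ on $K_0$, and $a'=a-d\varphi_0$. On $K_1$ we have $a'=a\partial H$. By assumption $a\partial$ vanishes in filtration $m+1$. So does $a'$, which means that $a'=O(m-1)$ on standard passes. For another type, consider the difference between $a$ on that type and $a$ on the standard type with the same coordinates. Its jumps are differences of two curvatures, so it is $O(m-1)$ by Lemma~\ref{lem:rules}(b). Hence $a'=O(m-1)$ on all passes.

We now restore invariance. For $b\in B$ put $c_b=\varphi_0\circ b-\varphi_0$. Since $a$ is invariant, $dc_b=a'-a'\circ b$, which is $O(m-2)$ by Lemma~\ref{lem:rules}(c). So $c_b=O(m-1)$. We claim that $c(b,y)=c_b(y)$ is $O(m)$ on $B\times X$. It vanishes on $\ZZ B\otimes I(X)^{m+1}$. If $\beta\in I(B)^i$ and $\xi\in I(X)^{m-i}$, then $\beta\xi\in I(X)^m$, and so
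\[
c\big((b-1)\beta\otimes\xi\big)=c_b(\beta\xi)=0.
\]
This proves the claim. With $\theta$ from Lemma~\ref{lem:normal}, set $\varphi(y)=\varphi_0(\theta(y)y)$. This function is invariant, and $\varphi(y)-\varphi_0(y)=c(\theta(y),y)$ is $O(m)$. Therefore $a-d\varphi=a'-d(\varphi-\varphi_0)$ is $O(m-1)$.
\end{proof}

\subsection{Codimension $2$ equations and the coefficients of a cocycle}

Let $\alpha$ be a cocycle of height degree at most $n$. At a cusp or a tangency with chord $c$, the \emph{local monomials} are $1$ and $x_c$. At a triple point with branches $1,2,3$, numbered along $\RR$, they are
\[
1,\qquad x_{12},\ x_{23},\ x_{13},\qquad x_{12}x_{13},\ x_{23}x_{13}.
\]
The relations $x_{12}x_{23}x_{13}=x_{12}x_{23}=x_{12}x_{13}+x_{23}x_{13}-x_{13}$ rewrite any monomial in terms of these without raising its degree. There are six local states, so these six monomials form a basis. Hence there is a unique expansion
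\[
\alpha_g=\sum_{M,S}a(g,M,S)\,M\,x_S,
\]
where $M$ is a local monomial and $S$ is a set of ordinary crossings. The \emph{level} of a coefficient is $\deg M+\sharp S$. The coefficients of level greater than $n$ vanish. A coefficient is called
\begin{itemize}
\item \emph{idle} if $M=1$;
\item a \emph{pass coefficient} if the wall is a triple point and $M=x_c$;
\item \emph{full} otherwise.
\end{itemize}
In the second case we regard $g$ as a pass, with marked crossings $S\cup\{c\}$. In all cases we put boxes around the non-generic point and around $S$.

The shadows of codimension $2$ and their meridians are listed in \cite[\S2.1]{M1}; see also \cite{FK}. Suppose that the meridian of $g_0$ crosses the co-oriented walls $g_1,\dots,g_s$. Each state of $g_0$ lifts it to a contractible loop of knots. So $\sum\alpha_{g_i}=0$ in $\Fun(g_0)$, once each chord of $g_i$ is replaced by the nearby chord of $g_0$. We call this the \emph{equation of $g_0$}. Lemma~\ref{lem:rules}(a) will be used without mention to compare its terms.

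\begin{lemma}\label{lem:idle}
By adding a coboundary of height degree at most $n$, one can make all idle coefficients vanish. All the other coefficients are then invariant.
\end{lemma}

\begin{proof}
Consider a cycle of moves of shadows with a set $S$ of marked crossings, none of which takes part in the moves. We claim that the sum of $a(g,1,S)$ along it is zero. Realize it by a path of arc systems in a fixed $\Omega$. The last system is the image of the first by a diffeomorphism. Its class in $B$ fixes a point of $X$, so it is trivial by Lemma~\ref{lem:normal}. The path can therefore be closed by an isotopy. Since $\pi_2(\Omega)=0$, the resulting loop is contractible among all smooth arc systems.

For $T\subset S$, choose a height that decreases strictly over the union of the edges, and such that in the boxes $x_c=1$ exactly for $c\in T$. It lifts every smooth arc system to a knot. So $\alpha$ vanishes on the lifted loop. The alternating sum over $T$ proves the claim.

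Hence $a(g,1,S)$ is the change of some function $\varphi(\cdot,S)$ of marked generic shadows. Subtracting $d\big(\sum_{\sharp S\leq n}\varphi(\cdot,S)x_S\big)$ kills the idle coefficients.

Now let $g_0$ have two non-generic points $z,z'$. In its equation, set the variables at $z'$ to zero. The walls at $z'$ then contribute nothing. What remains says that the coefficients at $z$ are unchanged by a move away from the boxes.
\end{proof}

From now on the idle coefficients are zero. Given an invariant function $\varphi$ of shadows with $r\leq n$ marked crossings, the \emph{correction by $\varphi$} subtracts $d\big(\sum_{\sharp S=r}\varphi(\cdot,S)x_S\big)$ from $\alpha$. It changes neither the idle coefficients nor the levels above $r$. At level $r$ it subtracts $d\varphi$ from the pass coefficients.

\begin{proposition}\label{prop:bounds}
After suitable corrections, the pass coefficients of each level $r$ are $O(n-r-1)$, and the full coefficients of level $r$ are $O(n-r)$.
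\end{proposition}

\begin{proof}
We use downward induction on $r$, and put $m=n-r$.

\medskip\noindent\textbf{Pass coefficients, $r=n$.}
We must make them vanish. It suffices to show that the coefficients of $x_S$ add up to zero along any loop of shadows with $n$ marked crossings $S$, made of passes and of moves away from $S$. Realize the loop in some $P$.

Let $C\subset Y_n$ consist of the pairs $(f,\mu)$ where the support of $\mu$ is made of $n$ chords with distinct ends, arranged like $S$. It is an open subset of $Y_n$, and an open cell of dimension $(\omega-3n)+2n+n=\omega$. Lift the loop to $C$, with support $S$. Since $H^1(C;A)=0$, its intersection number with the lift of $\alpha$ from Proposition~\ref{prop:lift} is zero.

At a wall $g$, the local intersection number is the restriction of $\alpha_g\in\bH_v(Y_n(g))$ to the open cell of $S$. A basis monomial $x_J$ with $J\neq S$ and $\sharp J\leq n$ comes from $Y^J$, which misses this cell. The monomial $x_S$ restricts to a generator, which varies continuously along the loop. So the local intersection numbers are the coefficients of $x_S$, up to one common sign. This proves the claim.

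\medskip\noindent\textbf{Pass coefficients, $r<n$.}
By Lemma~\ref{lem:gauge}, it suffices to show that their curvatures are $O(m-2)$.

For passes through distinct marked crossings $c,c'$, the shadow $g_0$ has two triple points. In its equation take the coefficient of $x_cx_{c'}x_S$, where $S$ is the set of other marked crossings. We get the curvature, plus terms that use at least two crossings of an opened triangle. These are pass coefficients of level greater than $r$, so they are $O(m-2)$.

For passes through the same crossing $c$, the shadow $g_0$ has a quadruple point. Choose two height orders of its four branches that differ only in $x_c$. Take the difference of the equation at these two orders, and then the coefficient of $x_S$, where $S$ is the set of the $r-1$ other marked crossings. The terms of level $r$ give the curvature, and there are no terms of lower level. Pass coefficients of level greater than $r$, and full coefficients of level greater than $r+1$, are $O(m-2)$.

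There remain the full coefficients $a(g_i,M,S)$ of level $r+1$, which are $O(m-1)$. For each triple of branches, the meridian crosses the corresponding wall twice, in opposite directions, with the fourth branch on opposite sides of the triple point. For a given $M$ the two terms have the same multiplier. So together they form a jump of $a(\cdot,M,S)$, which is $O(m-2)$.

\medskip\noindent\textbf{Full coefficients.}
At this point all pass coefficients of level at least $r$, and all coefficients of level greater than $r$, are $O(m-1)$. Call such terms \emph{small}. Let $\psi=a(\cdot,M,S)$ be full of level $r$, with non-generic point $z$. By Lemma~\ref{lem:rules}(b), it suffices to write each jump of $\psi$ as a combination of small terms.

For a jump across $c\in S$, let $g_0$ have the point $z$ and a triple point at $c$, and take the coefficient of $Mx_S$ in its equation. The two walls at $z$ give the jump, plus terms of level greater than $r$. The two walls at $c$ give pass coefficients that involve at least $\deg M$ crossings near $z$. These have level at least $r$.

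For a jump across $z$, let $g_0$ have an additional transverse branch through $z$. Restrict its equation to the states where that branch is the highest at $z$, and take the coefficient of $Mx_S$. The variables of the local chords that end on the additional branch are now constants. So a contributing monomial contains $x_S$ and at least $\deg M$ local chords between the original branches. If it contains anything more, its level is greater than $r$. Suppose that it does not. The meridian crosses the wall of $z$ twice, in opposite directions, with the additional branch on either side, and these two terms form the jump. At every other wall the non-generic point lies on the additional branch. A full local monomial involves all the branches through its point, so our term is idle or is a pass coefficient of level $r$. It is therefore small.
\end{proof}

\subsection{Eliminating cusps and tangencies}

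For arrow germ formulas, cusps and tangencies are removed in \cite[\S2.2]{M1}. The argument there works one subdiagram at a time, using the equations of virtual knots. We only have the equations of classical knots, and need a different construction.

\begin{proposition}\label{prop:kill}
In Proposition~\ref{prop:bounds}, one may also require that $\alpha$ vanish on cusps and tangencies.
\end{proposition}

\begin{proof}
Assume that their coefficients vanish above level $r$, and put $m=n-r$. We use only corrections of level $r$ with $\varphi=O(m)$. They change all coefficients by $O(m)$, and the pass coefficients of level $r$ by $O(m-1)$. So they preserve the bounds of Proposition~\ref{prop:bounds}. We co-orient cusps and tangencies towards the side with more crossings.

\medskip\noindent\textbf{The system to be solved.}
Fix an unsigned chord diagram with $r$ chords. Let $\Y$ be the disjoint union of the sets $X/B$ over the $2^r$ choices of flat signs. The flat sign at a marked crossing $p$ can be changed by turning the second branch through a direct or through an inverse tangency. This defines involutions $\delta_p$ and $\iota_p$ of $\Y$, given in coordinates by translations.

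Take a wall with a tangency at $p$. Marking either of the two newborn crossings gives a pair $\{y,\delta_py\}$ or $\{y,\iota_py\}$. This pair determines the class of the wall, once we know on which side of the first branch the second one lies. The equation of a cubic tangency says that both sides give the same coefficient, since its other terms are idle or are tangency coefficients of level $r+1$. So the tangency coefficients define functions $a_p^{\rm dir}$ and $a_p^{\rm inv}$ on $\Y$. Likewise, the cusp coefficients define a function $a_p^{\rm cusp}$ on the set $\Y_p\subset\Y$ of classes where $p$ is the crossing of a small kink. This set is empty unless the chord $p$ is isolated. We must solve, for all $p$,
\begin{equation}\label{eq:system}
\varphi+\varphi\circ\iota_p=a_p^{\rm inv},\qquad
\varphi+\varphi\circ\delta_p=a_p^{\rm dir},\qquad
\varphi|_{\Y_p}=a_p^{\rm cusp}.
\end{equation}
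Write $D_p\varphi=a_p$ for any one of these three equations. For $p\neq q$, the equation of a shadow with the two corresponding non-generic points gives
\begin{equation}\label{eq:comm}
D_qa_p=D_pa_q,
\end{equation}
again because the terms of level $r+1$ vanish.

We treat the chords one at a time. Suppose that all three $a_q$ vanish for each $q<p$, and drop the index $p$. Let $\Y_+$ be the part of $\Y$ where the flat sign of $p$ is positive.

\medskip\noindent\textbf{Inverse tangencies.}
Correct by the function equal to $a^{\rm inv}$ on $\Y_+$ and to $0$ elsewhere. Then $a^{\rm inv}=0$. The next two corrections will be defined on $\Y_+$ and extended by $\varphi\circ\iota=-\varphi$, which preserves this property.

\medskip\noindent\textbf{Direct tangencies.}
Consider a cusp with a transverse branch, unfolded as the curve $(t^2,t^3-\epsilon t)$ and a moving vertical line. Its meridian contains two cusps, one triple point, one direct tangency and one inverse tangency. Let $p$ be the chord between the cusp and the line. In the equation, set the variable of the cusp to zero, and take the coefficient of the product of the $r$ marked variables. The cusps contribute nothing. The triple point contributes pass coefficients of level $r$ and full coefficients of level $r+1$, which are $O(m-1)$. The tangencies contribute $\pm a^{\rm dir}$ and $\pm a^{\rm inv}=0$, up to translations of the coordinates. Hence $a^{\rm dir}=O(m-1)$.

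The map $\tau=\iota\delta\colon\Y_+\to\Y_+$ gives a full turn to the second branch at $p$. Consider the part of the curve that leaves the box of $p$ and returns to it, closed by a fixed boundary arc. Let $\nu(y)$ be its winding number around $p$. It is $O(1)$. We choose its sign so that $\nu\circ\tau=\nu+1$, and the arc so that $\nu=0$ on $\Y_p\cap\Y_+$. The operator $\Delta\psi=\psi\circ\tau-\psi$ sends $O(i)$ to $O(i-1)$, since $\tau$ acts by translations. So
\[
\varphi=\sum_{i=0}^{m-1}\binom{-\nu}{i+1}\Delta^ia^{\rm dir}
\]
is $O(m)$. Pascal's rule gives $\varphi-\varphi\circ\tau=a^{\rm dir}$, which is the second equation of \eqref{eq:system}. Correcting by $\varphi$ makes $a^{\rm dir}=0$.

\medskip\noindent\textbf{Cusps.}
Suppose that the chord $p$ is isolated. The meridian of a degenerate cusp creates two crossings by cusps and removes them by an inverse tangency. Its equation reads $a^{\rm cusp}+a^{\rm cusp}\circ\iota=a^{\rm inv}=0$ on $\Y_p$. For $y\in\Y_+$, let $\rho(y)$ be obtained from $\tau^{-\nu(y)}y$ by replacing the edge from $p$ to itself with a small kink. Then $\rho$ is a $\tau$-invariant retraction onto $\Y_p\cap\Y_+$, and it is filtered in coordinates. Correcting by $a^{\rm cusp}\circ\rho$ kills $a^{\rm cusp}$, and keeps $a^{\rm dir}=a^{\rm inv}=0$.

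\medskip
It remains to check that the chords $q<p$ are not affected. The maps $\iota_p,\delta_p,\rho$ commute with $\iota_q,\delta_q$ and preserve $\Y_q$. The function $\nu$ and the flat sign of $p$ are invariant under $\iota_q,\delta_q$. So in each of the three corrections, $D_q\varphi$ is given by the same formula as $\varphi$, with $D_qa_p$ in place of $a_p$. This is zero by \eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow3$ in the Main Theorem]
Take $\alpha$ as in Proposition~\ref{prop:kill}. At a triple point, both the pass coefficients and the full coefficients $a(g,M,S)$ are invariant and $O(n-2-\sharp S)$. By Lemma~\ref{lem:gauss}, each of them is a sum over the sets $T$ of at most $n-2-\sharp S$ further crossings.

The flat sign of a crossing is determined by its direction and its writhe. The flat signs of the three distinguished crossings determine the cyclic order of the six half-branches. So the pattern, the co-orientation, the flat Gauss diagram of $T$ and the value of $Mx_S$ can all be read from $\gamma_{S\cup T}$, given $S$. Grouping the terms of $\alpha(\gamma)$ according to $S\cup T$ gives a triangle formula of degree at most $n$.
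\end{proof}

\subsection{Remarks and questions}

The formulas obtained above have signed arrows, and they are only claimed to be cocycles for classical knots. Goussarov's theorem has the same two features.

\begin{question}
Which finite-type classes are represented by arrow germ formulas in the stricter sense of \cite{M1}, that is, by unsigned formulas satisfying all the virtual equations?
\end{question}

In cohomological degrees $k\geq2$ we have only proved that formulas give finite-type classes.

\begin{question}
Does every class of order at most $n$ arise as in Corollary~\ref{cor:simple}?
\end{question}

\section{The classes of orders three and four}

\subsection{$\alpha_3^1=\pm v_3^1$ over the integers}

Let $\rot(K)$ be the loop that rotates a long knot $K$ around its axis, and $v_2$ the Casson invariant. We use two known results.
\begin{itemize}
\item The integral $1$-classes of order at most $3$ form an infinite cyclic group, generated by $v_3^1$ \cite[Proposition~1 and Corollary~1]{V2}.
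\item The integral arrow germ formula $\alpha_3^1$ has degree $3$, is a cocycle, and satisfies $\alpha_3^1(\rot(K))=-v_2(K)$ \cite[\S3]{M1}.
\end{itemize}

\begin{theorem}
One has $[\alpha_3^1]=\pm v_3^1$ in $H^1(\K\setminus\Sigma;\ZZ)$. For the appropriate sign of the generator, $v_3^1(\rot(K))=v_2(K)$ for every $K$.
\end{theorem}

This proves Conjecture~2 of \cite{M1}, and the formula for $\rot(K)$ conjectured by Turchin \cite{T1}.

\begin{proof}
By the Main Theorem, $[\alpha_3^1]=\lambda v_3^1$ for some integer $\lambda$. Evaluation on the rotation of a trefoil shows that $\lambda$ divides $1$.
\end{proof}

The same proof applies to the version of $\alpha_3^1$ used in \cite{M2,Z}, so we need not distinguish the two.

\subsection{A basis in order four}

Let $v_3$ be the invariant of order $3$ that vanishes on the unknot and equals $1$ and $-1$ on the two trefoils. Zhang \cite[Theorems~B and~C]{Z} constructs cocycles given by triangle formulas of degree $4$, namely $\beta_1,\beta_2$ over $\ZZ$ and $\beta_3$ over $\ZZ_2$. He proves that $\alpha_3^1,\beta_1,\beta_2,\beta_3$ are independent in cohomology over $\ZZ_2$, and that
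\[
\beta_1(\rot(K))=0,\qquad\beta_2(\rot(K))=-v_3(K),\qquad\beta_1\big(\tfrac12[K,K]\big)=-v_2(K)^2.
\]
Here $\frac12[K,K]$ is the loop that slides one summand of $K\#K$ through the other with zero framing.

\begin{theorem}
The classes of $\alpha_3^1,\beta_1,\beta_2$ form a basis of the $1$-classes of order at most $4$, over $\ZZ$ and over $\QQ$. Their reductions together with $\beta_3$ form a basis over $\ZZ_2$.
\end{theorem}

The statements over $\QQ$ and $\ZZ_2$ are Conjecture~1.3 of \cite{Z}.

\begin{proof}
All these classes have order at most $4$ by the Main Theorem. In cohomological degree $1$, the first page of Vassiliev's spectral sequence vanishes in orders $1$ and $2$. In orders $3$ and $4$ it is $\ZZ$ and $\ZZ^2$ over the integers, and $\ZZ_2$ and $\ZZ_2^3$ over $\ZZ_2$ (see \cite{V2} and \cite[Tables~2 and~7]{T2}). So the group of classes of order at most $4$ has at most three generators over $\ZZ$ or $\QQ$, and at most four over $\ZZ_2$. Zhang's independence result settles the last case.

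Now evaluate on $\rot(3_1)$, $\rot(4_1)$ and $\frac12[3_1,3_1]$. Up to sign, the classes $\alpha_3^1$, $\beta_2$ and $\beta_1$ give the rows $(1,-1,*)$, $(1,0,*)$ and $(0,0,1)$. Their determinant is $\pm1$. So evaluation maps a group with at most three generators onto $\ZZ^3$. It is therefore an isomorphism, and the three classes form a basis. The same argument works over $\QQ$.
\end{proof}

\end{document}
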